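\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[left=2.6cm,right=2.6cm,top=2.2cm,bottom=2.4cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}

\begin{document}

\title[A short proof of rigidity for rupture solutions]
{A short proof of rigidity for positive rupture solutions of $\Delta^2u=u^{-7}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Huang, Jiang and Zhou recently proved that $(4/3)^{1/4}|x|^{1/2}$ is the only
positive solution of $\Delta^2u=u^{-7}$ in $\RR^3\setminus\{0\}$ that vanishes at
the origin and is $o(|x|)$ at infinity. We give a short, self-contained proof.
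The problem is rewritten as an integral equation with kernel $|x|+|y|-|x-y|$.
The pointwise positivity of this kernel yields an a priori estimate, and its
positive definiteness yields uniqueness. The same argument proves their other
rigidity theorem, on radial symmetry and the rupture profile under nonnegative
scalar curvature.
\end{abstract}

\maketitle

\section{Introduction}

The Paneitz operator \cite{Branson,Paneitz} describes how $Q$-curvature changes
within a conformal class. In dimension three the resulting equation has a
negative exponent: suitably normalized, the metric $g=u^{-4}|dx|^2$ has constant
negative $Q$-curvature when $\Delta^2u=u^{-7}$. We consider positive solutions of
\begin{equation}\label{eq:main}
\begin{cases}
\Delta^2u=u^{-7}&\text{in }\Omega:=\RR^3\setminus\{0\},\\
u(x)\to0&\text{as }x\to0,
\end{cases}
\end{equation}
which are known as \emph{rupture solutions}. The scalar curvature of $g$ is
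\begin{equation}\label{eq:curvature}
R_g=8u^2\bigl(u\Delta u-2|\nabla u|^2\bigr)=-8u^5\Delta(u^{-1}).
\end{equation}
The dilations $u_\rho(x)=\rho^{-1/2}u(\rho x)$ map solutions to solutions. Since
$\Delta^2|x|^{1/2}=\frac9{16}|x|^{-7/2}$, one solution fixed by all of them is
\[
u_*(x)=c_*|x|^{1/2},\qquad c_*=(4/3)^{1/4}.
\]

\medskip

Most earlier work concerns entire solutions of the equation with the opposite
sign, $\Delta^2u=-u^{-q}$; see \cite{ChoiXu,HyderWei,McKennaReichel}. There the
integral equation with kernel $|x-y|$ is a basic tool \cite{Li,Xu}. For the
critical equation in dimensions $n\geq5$, the singular solutions form a Delaunay
family \cite{FrankKonig}.

For \eqref{eq:main}, McKenna and Reichel
\cite[Section~6, Question~(6)]{McKennaReichel} asked in which classes $u_*$ is
unique. Huang, Jiang and Zhou \cite{HJZ} answered this question and proved the two
theorems below. To our knowledge, theirs are the only proofs so far. Our purpose
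is to give simpler ones.

\medskip

The difficulty is that $u^{-7}$ has no a priori bound and $\Delta^2$ has no
general maximum principle. We deal with both points through the kernel
\begin{equation}\label{eq:G}
G(x,y)=\frac{|x|+|y|-|x-y|}{8\pi}.
\end{equation}
Under the hypotheses of either theorem, we show that
\begin{equation}\label{eq:IE}
u(x)=E|x|+\int_\Omega G(x,y)\,u(y)^{-7}\,dy\qquad(x\in\Omega)
\end{equation}
for a constant $E\geq0$. We then show that, for each $E\geq0$, this equation has
at most one positive continuous solution.

\medskip

The first theorem assumes a sign for the scalar curvature.

\begin{thm}[{\cite[Theorem~1.1]{HJZ}}]\label{thm1}
Suppose that $u\in C^4(\Omega)$ is positive, solves \eqref{eq:main}, and satisfies
$R_g\geq0$. Then $u$ depends only on $|x|$, the quotient $u(x)/|x|^{1/2}$ tends to
$c_*$ as $x\to0$, and $g$ is complete at the origin.
\end{thm}

The proof in \cite{HJZ} uses a doubling argument, a Liouville theorem, a spherical
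Harnack inequality, an expansion of the Kelvin transform, and energy identities on
the cylinder. Here the curvature enters once, to identify the constant $E$ in
\eqref{eq:IE}.

\medskip

The second theorem is the main one. It makes no assumption on the curvature.

\begin{thm}[{\cite[Theorem~1.2]{HJZ}}]\label{thm2}
Suppose that $u\in C^4(\Omega)$ is positive, solves \eqref{eq:main}, and satisfies
$u(x)/|x|\to0$ as $|x|\to\infty$. Then $u=u_*$, and hence $R_g\equiv8/3$.
\end{thm}

In \cite{HJZ} this is proved on $\RR\times\Sph$. The operator is conjugated by
$\cosh(t/2)$, the sign of the resulting quadratic form is checked with spherical
harmonics, and the cutoff errors are controlled by a fourth-order Caccioppoli
estimate. Our proof needs none of these steps. It estimates no derivative of $u$
and uses neither elliptic regularity nor compactness.

\begin{remark}\label{rem:means}
The proof of Theorem~\ref{thm2} uses the conditions at $0$ and $\infty$ only for
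the spherical means $\bar u$ of $u$. It is enough that $\bar u(r)\to0$ as $r\to0$
and $\bar u(r)=o(r)$ as $r\to\infty$. The examples in \cite[Section~4]{HJZ} show
that the curvature hypothesis and the growth hypothesis cannot be dropped from the
respective theorems.
\end{remark}

Several ingredients are borrowed. From \cite{HJZ} we take the idea of obtaining
symmetry from a uniqueness statement for two solutions, the use of the
superharmonicity of $1/u$, and the identification of the profile by rescaling.
Representation formulas under conditions on annular averages were developed, in
higher dimensions, by Caristi, D'Ambrosio and Mitidieri \cite{CDM}. The kernel $G$
is a multiple of the covariance of L\'evy's Brownian motion. Its positive
definiteness is due to Schoenberg \cite{Schoenberg}, and we recall the proof that
underlies Chentsov's construction \cite{Chentsov}. A related fact is the
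nonnegativity of the Paneitz energy of $\mathbb S^3$ on functions vanishing at a
point \cite{HangYang}. Uniqueness for a positive definite kernel and a monotone
nonlinearity goes back to Hammerstein \cite{Hammerstein}, and
\eqref{eq:localization} is a nonlocal localization formula of the kind used by
Lieb and Yau \cite{LiebYau}. What we add is the observation that \eqref{eq:IE}
bounds its own nonlinearity at every scale (Lemma~\ref{lem:mass}), and that this
bound suffices to localize Hammerstein's argument. No result of \cite{HJZ} is used
in the proofs.

Section~2 contains the representation formula and the a priori estimate. Section~3
proves uniqueness for \eqref{eq:IE} and Theorem~\ref{thm2}. Theorem~\ref{thm1} is
deduced in Section~4.

\section{Integral representation and a priori estimates}

We record two properties of $G$, use $G$ as a test function to derive the integral
equation, and then estimate $u^{-7}$. In Sections~2 and~3, $C$ denotes an absolute
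constant. By the triangle inequality,
\begin{equation}\label{eq:G-size}
0\leq G(x,y)=G(y,x)\leq\frac1{4\pi}\min\{|x|,|y|\}.
\end{equation}

\begin{lem}\label{lem:kernel}
\textup{(i)} If $0<|y|\leq|x|/2$ or $|y|\geq2|x|>0$, then
\[
|\nabla_y^kG(x,y)|\leq C\min\{|x|,|y|\}\,|y|^{-k}\qquad(0\leq k\leq4).
\]

\textup{(ii)} For every real $\phi\in C_c(\Omega)$, we have
$\iint G(x,y)\phi(x)\phi(y)\,dx\,dy\geq0$.
\end{lem}

\begin{proof}
(i) The case $k=0$ is \eqref{eq:G-size}. For $k\geq1$, we have
$8\pi\nabla_y^kG=h_k(y)-h_k(y-x)$, where $h_k(y)=\nabla^k|y|$ is homogeneous of
degree $1-k$. If $|y|\leq|x|/2$, then $|y-x|\geq|y|$, so both terms are bounded by
$C|y|^{1-k}$. If $|y|\geq2|x|$, the mean value theorem bounds their difference by
$C|x||y|^{-k}$.

(ii) For $a\in\RR$, let $I_a$ be the indicator function of the interval between
$0$ and $a$. Then $|a|+|b|-|a-b|=2\int_\RR I_aI_b\,ds$. Since
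$|x|=\frac1{2\pi}\int_{\Sph}|x\cdot\theta|\,d\theta$, it follows that
\[
\iint G(x,y)\phi(x)\phi(y)\,dx\,dy
=\frac1{8\pi^2}\int_{\Sph}\int_\RR
\left(\int_\Omega I_{x\cdot\theta}(s)\,\phi(x)\,dx\right)^2ds\,d\theta\geq0.
\qedhere
\]
\end{proof}

The size of $G(x,\cdot)$ near $0$ and near $\infty$ is just what is needed to pair
it with a function that is $o(1)$ at the origin and $o(|y|)$ at infinity.

\begin{lem}\label{lem:representation}
Let $v\in C^4(\Omega)$ satisfy $\Delta^2v\geq0$, and put
$\mu(r)=\int_{\Sph}|v(r\theta)|\,d\theta$. If $\mu(r)\to0$ as $r\to0$ and
$\mu(r)/r\to0$ as $r\to\infty$, then
\[
v(x)=\int_\Omega G(x,y)\,\Delta^2v(y)\,dy\qquad(x\in\Omega).
\]
\end{lem}

\begin{proof}
Fix $x\in\Omega$. Take a smooth nonincreasing function $\chi$ with $\chi=1$ on
$[0,1]$ and $\chi=0$ on $[2,\infty)$. For $R$ so large that $4/R\leq|x|\leq R/2$,
set
\[
\zeta_R(y)=\chi(|y|/R)-\chi(R|y|).
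\]
Then $\zeta_R\in C_c^\infty(\Omega)$, $|\nabla^k\zeta_R|\leq C|y|^{-k}$ for
$k\leq4$, and $0\leq\zeta_R\uparrow1$ on $\Omega$ as $R\to\infty$.

Since $\Delta^2|y|=-8\pi\delta_0$, we have $\Delta_y^2G(x,\cdot)=\delta_x$ in
$\Omega$. Therefore
\[
\Delta_y^2\bigl(\zeta_R\,G(x,\cdot)\bigr)=\delta_x+e_R,
\]
where $e_R$ is smooth and supported in the shells $1/R\leq|y|\leq2/R$ and
$R\leq|y|\leq2R$. The Leibniz rule and Lemma~\ref{lem:kernel}(i) give
$|e_R(y)|\leq C\min\{|x|,|y|\}|y|^{-4}$. Pairing with $v$, we obtain
\[
\left|\int_\Omega\zeta_R(y)\,G(x,y)\,\Delta^2v(y)\,dy-v(x)\right|
\leq C\int_{1/R}^{2/R}\mu(r)\,\frac{dr}r
+C|x|\int_R^{2R}\frac{\mu(r)}r\,\frac{dr}r.
\]
The right-hand side tends to zero as $R\to\infty$. The integrand on the left is
nonnegative, so monotone convergence completes the proof.
\end{proof}

The next estimate rests on a simple feedback. If the integral of $u^{-7}$ over a
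ball is large, then \eqref{eq:IE} makes $u$ large on that ball, and so $u^{-7}$ is
small there. Write
\[
D_z=\{x:|x-z|<|z|/4\}\quad(z\in\Omega),\qquad
A_j=\{x:2^j\leq|x|<2^{j+1}\}\quad(j\in\mathbb Z).
\]

\begin{lem}\label{lem:mass}
Let $E\geq0$, and let $u\in C(\Omega)$ be a positive solution of \eqref{eq:IE}.
Then, for all $z\in\Omega$ and $j\in\mathbb Z$,
\begin{equation}\label{eq:mass}
\inf_{D_z}u\geq\frac{|z|}{8\pi}\int_{D_z}u^{-7}\,dy
\qquad\text{and}\qquad
\int_{A_j}u^{-7}\,dy\leq C\,2^{-j/2}.
\end{equation}
\end{lem}

\begin{proof}
For $x,y\in D_z$ we have $|x|+|y|\geq\frac32|z|$ and $|x-y|\leq\frac12|z|$, so
$8\pi G(x,y)\geq|z|$. Since $G\geq0$ everywhere and $E\geq0$, the first inequality
follows from \eqref{eq:IE}. Hence $M=\int_{D_z}u^{-7}\,dy\in(0,\infty)$ satisfies
\[
M\leq|D_z|\Bigl(\inf_{D_z}u\Bigr)^{-7}\leq C|z|^3\bigl(|z|M\bigr)^{-7},
\]
that is, $M\leq C|z|^{-1/2}$. By scaling, each $A_j$ is covered by a fixed number
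of balls $D_z$ with $z\in A_j$. This gives the second inequality.
\end{proof}

\section{Rigidity under sublinear growth}

We now compare two solutions of \eqref{eq:IE}. The monotonicity of $s^{-7}$ and the
positive definiteness of $G$ give opposite signs to the same integral, up to a
cutoff error that Lemma~\ref{lem:mass} controls.

\begin{lem}\label{lem:uniqueness}
For each $E\geq0$, equation \eqref{eq:IE} has at most one positive solution in
$C(\Omega)$.
\end{lem}

\begin{proof}
Let $u_1,u_2$ be two such solutions, and set $w=u_1-u_2$ and $f=u_1^{-7}-u_2^{-7}$.
Then
\[
w(x)=\int_\Omega G(x,y)f(y)\,dy,\qquad wf\leq0,\qquad
\int_{A_j}|f|\,dy\leq C\,2^{-j/2},
\]
where the last bound comes from Lemma~\ref{lem:mass}. For an integer $N\geq1$, let
\[
\eta(x)=\eta_N(x)=\max\Bigl\{0,\,1-\frac{\bigl|\log_2|x|\bigr|}N\Bigr\}.
\]
The symmetry of $G$ and the identity $\frac12(a^2+b^2)=ab+\frac12(a-b)^2$ give
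\begin{equation}\label{eq:localization}
\begin{aligned}
\int_\Omega\eta^2wf\,dx
={}&\iint G(x,y)\,(\eta f)(x)\,(\eta f)(y)\,dx\,dy\\
&+\frac12\iint G(x,y)\bigl(\eta(x)-\eta(y)\bigr)^2f(x)f(y)\,dx\,dy.
\end{aligned}
\end{equation}
These integrals converge absolutely, because $\eta\in C_c(\Omega)$ and
$\int_\Omega G(x,y)|f(y)|\,dy\leq u_1(x)+u_2(x)$. The first term on the right is
nonnegative by Lemma~\ref{lem:kernel}(ii). Since $wf\leq0$, we obtain
\[
\int_\Omega\eta^2|wf|\,dx
\leq\frac12\iint G(x,y)\bigl(\eta(x)-\eta(y)\bigr)^2|f(x)|\,|f(y)|\,dx\,dy.
\]

For $(x,y)\in A_j\times A_k$, we have $G(x,y)\leq2^{\min\{j,k\}}$ by
\eqref{eq:G-size}, and $|\eta(x)-\eta(y)|\leq(1+|j-k|)/N$. The integrand vanishes on
$A_j\times A_k$ unless $|j|\leq N$ or $|k|\leq N$. Using the symmetry in $j,k$ and
the identity $\min\{j,k\}-\frac12(j+k)=-\frac12|j-k|$, we find
\[
\int_\Omega\eta_N^2|wf|\,dx
\leq\frac C{N^2}\sum_{|j|\leq N}\sum_{k\in\mathbb Z}(1+|j-k|)^2\,2^{-|j-k|/2}
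\leq\frac CN.
\]
As $N\to\infty$, $\eta_N\uparrow1$ on $\Omega$, and therefore $wf\equiv0$. But
$wf<0$ wherever $u_1\neq u_2$. Hence $u_1\equiv u_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Both $u$ and $u_*$ satisfy the hypotheses of Lemma~\ref{lem:representation}, so both
solve \eqref{eq:IE} with $E=0$. By Lemma~\ref{lem:uniqueness}, $u=u_*$. Inserting
$u_*$ in \eqref{eq:curvature} gives $R_g=2c_*^4=8/3$.
\end{proof}

\section{Radial symmetry and the rupture profile}

To prove Theorem~\ref{thm1}, we first determine the linear part of $u$ at infinity.
This requires only a classical property of positive superharmonic functions, whose
proof we include.

\begin{lem}\label{lem:slope}
Let $u\in C^2(\Omega)$ be positive with $\Delta(u^{-1})\leq0$. Then there is
$E\geq0$ such that
\[
\lim_{r\to\infty}\int_{\Sph}\left|\frac{u(r\theta)}r-E\right|d\theta=0.
\]
\end{lem}

\begin{proof}
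Set $\varphi(x)=|x|/u(x)$ and $m=\liminf_{|x|\to\infty}\varphi(x)$. If $m=\infty$,
take $E=0$. Suppose that $m<\infty$, and fix $r>0$. The exterior Poisson integral of
$1/u$ over $\{|y|=r\}$ is harmonic and vanishes at infinity. By the minimum
principle it lies below $1/u$:
\[
\frac1{u(x)}\geq\frac{|x|^2-r^2}{4\pi r}\int_{|y|=r}\frac{d\sigma(y)}{|x-y|^3\,u(y)}
\qquad(|x|>r).
\]
Multiplying by $|x|$ and letting $|x|\to\infty$, we get
$m\geq\frac1{4\pi}\int_{\Sph}\varphi(r\theta)\,d\theta>0$. Consequently,
\[
\int_{\Sph}|\varphi(r\theta)-m|\,d\theta
\leq2\int_{\Sph}\bigl(m-\varphi(r\theta)\bigr)_+\,d\theta,
\]
and the right-hand side tends to zero as $r\to\infty$ by the definition of $m$. For
large $|x|$ we have $\varphi\geq m/2$, and hence
$|\varphi^{-1}-m^{-1}|\leq2m^{-2}|\varphi-m|$. The assertion follows with $E=1/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Step 1: radial symmetry.}
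By \eqref{eq:curvature}, Lemma~\ref{lem:slope} applies and provides a constant
$E\geq0$. Since $|x|$ is biharmonic in $\Omega$, the function $v=u-E|x|$ satisfies
$\Delta^2v=u^{-7}$ and the hypotheses of Lemma~\ref{lem:representation}. Thus $u$
solves \eqref{eq:IE}. For every rotation $\mathcal O$, the function
$u\circ\mathcal O$ solves the same equation, because
$G(\mathcal Ox,\mathcal Oy)=G(x,y)$. By Lemma~\ref{lem:uniqueness}, $u$ is radial.

\medskip
\emph{Step 2: two-sided bounds and completeness.}
From now on, constants may depend on $E$. For $x\in A_j$ with $|x|\leq1$, it follows
from \eqref{eq:IE}, \eqref{eq:G-size} and \eqref{eq:mass} that
\[
u(x)\leq E|x|+C\sum_{k\in\mathbb Z}2^{\min\{j,k\}-k/2}\leq C|x|^{1/2}.
\]
If $0<|z|\leq1/2$, this bound holds on $D_z$. The first inequality in
\eqref{eq:mass} then gives $u(z)\geq c|z|\cdot|z|^3\cdot|z|^{-7/2}$ with $c>0$. Hence
\begin{equation}\label{eq:two-sided}
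c|x|^{1/2}\leq u(x)\leq C|x|^{1/2}\qquad(0<|x|\leq1/2).
\end{equation}
In particular, $g\geq C^{-4}|x|^{-2}|dx|^2$ near the origin. The length of a curve in
this region is at least $C^{-2}$ times the total variation of $\log|x|$ along it,
which is infinite if the curve tends to $0$. So $g$ is complete at the origin.

\medskip
\emph{Step 3: the profile.}
The functions $u_\rho(x)=\rho^{-1/2}u(\rho x)$ solve $\Delta^2u_\rho=u_\rho^{-7}$ and
obey the bounds in \eqref{eq:two-sided} for $0<|x|\leq1/(2\rho)$. As $\rho\to0$, both
$u_\rho$ and $u_\rho^{-7}$ therefore stay bounded on compact subsets of $\Omega$. The
standard interior $W^{4,p}$ and Schauder estimates for $\Delta^2$ bound $u_\rho$ first
in $C^{3,\alpha}_{\mathrm{loc}}(\Omega)$ and then in
$C^{4,\alpha}_{\mathrm{loc}}(\Omega)$.

Thus every sequence $\rho\to0$ has a subsequence along which $u_\rho$ converges in
$C^4_{\mathrm{loc}}(\Omega)$ to a solution $U$ of $\Delta^2U=U^{-7}$ with
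$c|x|^{1/2}\leq U\leq C|x|^{1/2}$ on $\Omega$. By Theorem~\ref{thm2}, $U=u_*$. Hence
$u_\rho\to u_*$ uniformly on $\Sph$ as $\rho\to0$, which means that
$u(x)/|x|^{1/2}\to c_*$ as $x\to0$.
\end{proof}

\end{document}
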